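# Temporal comparability graphs: a cycle characterization and subcubic recognition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a temporal graph has a temporal transitive orientation if and only if no strong component of its implication digraph contains the arcs of a directed cycle of the graph. This gives a deterministic linear-space algorithm that finds such an orientation, or reports that none exists, in time $O(n+m\log m+T)\subseteq O(n+m^{3/2})$, where $T$ is the number of triangles. We also give a randomized algorithm running in time $O(n^{2.93})$. The best previous bound was quadratic on sparse graphs and quartic on dense graphs.

## 1. Introduction

A *temporal graph* is a graph $(V,E)$ with $n$ vertices and $m$ edges in which each edge $e$ carries a nonempty finite set of positive integer labels. Only the smallest label $\lambda^-(e)$ and the largest label $\lambda^+(e)$ matter, and we assume these are given. We put $\lambda^\pm(uv)=0$ if $uv\notin E$. The temporal graph is *simple* if each edge has one label, which we then write as $\lambda(e)$.

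An orientation is a *temporal transitive orientation* (TTO) if
$$a\to b\to c\ \text{ and }\ \lambda^-(ab)\le\lambda^+(bc)\quad\text{imply}\quad a\to c\ \text{ and }\ \lambda^-(ac)\ge\lambda^+(bc).$$

Call a triple $(a,b,c)$ of distinct vertices *forbidden* if
$$0<\lambda^-(ab)\le\lambda^+(bc)\quad\text{and}\quad\lambda^-(ac)<\lambda^+(bc).$$
An orientation is a *quasi-TTO* (QTTO) if no forbidden triple is oriented $a\to b\to c$.

The *implication digraph* $\mathrm{Imp}$ has the $2m$ possible arcs as its nodes. Each forbidden triple $(a,b,c)$ contributes the two implications
$$(a,b)\Rightarrow(c,b),\qquad (b,c)\Rightarrow(b,a).$$
The QTTOs are the orientations closed under these implications, so they are the solutions of a 2-SAT instance.

### Previous results

Mertzios, Molter, Renken, Spirakis and Zschoche [16] introduced TTOs of simple temporal graphs and gave a polynomial-time recognition algorithm.

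The best result known to us is due to Charbit, Habib and Sorondo [5]. They showed that a temporal graph can have a QTTO but no TTO. They therefore enlarged $\mathrm{Imp}$ by implications arising from four-vertex configurations, and proved that a TTO exists exactly when the enlarged 2-SAT instance is satisfiable. Their algorithm takes time
$$O(nm+\min\{\mu n,m^2\}),$$
where $\mu$ counts the triangles whose edges all have the same single label. In the worst case this bound is $\Theta(n^4)$. They also state the extension to multiple labels, omitting its proof.

### New results

We use the word RAM, with each label fitting in a word.

**Theorem 1.** A temporal graph has a TTO if and only if no strong component of $\mathrm{Imp}$ contains arcs $(v_1,v_2),(v_2,v_3),\dots,(v_r,v_1)$ with $r\ge2$.

Thus the four-vertex configurations are unnecessary.

**Theorem 2.** A deterministic algorithm finds a TTO, or decides that none exists, in time $O(n+m\log m+T)$ and space $O(n+m)$. Here $T$ is the number of triangles of the graph.

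The time is always $O(n+m^{3/2})$. On graphs of bounded arboricity, such as planar graphs, $T=O(n)$ [6] and the time is $O(n\log n)$. Theorems 1 and 2 allow multiple labels.

**Theorem 3.** For simple temporal graphs there is a randomized $O(n^{2.93})$-time algorithm that either outputs a TTO or answers "no". If a TTO exists, it outputs one with probability at least $1-1/n$.

Note that $\mathrm{Imp}$ itself can have $\Theta(n^3)$ implications. Section 5 reduces triangle detection to the problem. Under the Boolean matrix multiplication conjecture, this shows that the exponent $3/2$ is optimal for combinatorial algorithms.

Theorem 1 has the same form as the theorem of Hell, Mohar and Rafiey [14] on three-vertex patterns in unlabelled graphs. Our proof reorients an arbitrary QTTO, in the spirit of Ghouila-Houri [11]. Whether a proof by reorientation exists was asked in [5].

## 2. The characterization

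An orientation is a TTO exactly when it is an acyclic QTTO (see also [5]). Indeed, an acyclic QTTO clearly is a TTO, and a TTO clearly is a QTTO. Suppose a TTO had a directed cycle. Take a shortest one, an arc $b\to c$ on it maximizing $\lambda^+$, and the preceding arc $a\to b$. Then $a\to c$ gives a shorter cycle, a contradiction.

Every QTTO satisfies
$$x\to y\to z\ \text{ and }\ \lambda^-(xy)\le\lambda^+(yz)\quad\Longrightarrow\quad\lambda^-(xz)\ge\lambda^+(yz).\tag{1}$$

Fix a QTTO $O$ and a strong component $S\subseteq V$ of $O$ with $|S|>1$. Let $t$ be the largest value of $\lambda^+$ inside $S$.

A pair $uv$ in $S$ is *top* if $\lambda^-(uv)=t$. The *parts* of $S$ are the connected components of the graph on $S$ formed by the non-top pairs, including the non-edges. A pair with ends in different parts is therefore a top edge, and we call it a *cross edge*.

The next lemma is a temporal version of the decomposition of Bang-Jensen and Huang [3].

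**Lemma 4.**

(a) $S$ has at least two parts, and all arcs between two given parts have the same direction. Consequently every vertex of $S$ has an entering and a leaving cross arc.

(b) If $v\in S$, $d\notin S$, $v\to d$ and $\lambda^+(vd)\ge t$, then $\lambda^-(ud)\ge\lambda^+(vd)$ for all $u\in S$.

*Proof.* (a) By (1),
$$\text{if }x\to y\to z\text{ in }S\text{ and }\lambda^+(yz)=t,\text{ then }xz\text{ is top.}\tag{2}$$
In particular a top pair exists. Call a nonempty set $B\subseteq S$ *linked* if it is connected by non-top pairs. By (2),
$$\text{if }B\text{ is linked and }wb\text{ is top for all }b\in B,\text{ then all arcs between }w\text{ and }B\text{ have the same direction.}\tag{3}$$
This proves the assertion about directions.

Choose an inclusion-maximal linked set $B$ for which
$$W=\{w\in S\setminus B: wb\text{ is top for all }b\in B\}$$
is nonempty. If $x\in S\setminus(B\cup W)$, then $B\cup\{x\}$ is linked. By maximality, $x$ forms no top pair with a vertex of $W$.

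Let $U$ be the set of tails of top arcs that have at least one end in $W$. Both ends of such an arc lie in $B\cup W$, so $\emptyset\ne U\subseteq B\cup W$. We show that $U$ is closed under taking in-neighbours in $S$.

Let $u\to u'$ be a top arc with an end in $W$, and let $y\to u$ with $y\in S$. By (2), $yu'$ is top.

- Suppose $u'\in W$. Then $y\in B\cup W$. If $y\to u'$, then $y\in U$. Otherwise $u\to u'\to y$. Now $yu$ is top by (2), and $y,u$ are not both in $B$ by (3). Hence $y\in U$.
- Suppose $u'\in B$. Then $u\in W$, and $u\to b$ for all $b\in B$ by (3). So $y\notin B$, and (2) gives $y\in W$. Either $y\to u'$, or $yu$ is top as before. In both cases $y\in U$.

Strong connectivity gives $U=S$. Thus $S=B\cup W$, and $B$ is a part different from $S$. The last assertion of (a) holds because the parts form a strongly connected tournament.

(b) Put $s=\lambda^+(vd)$. Suppose $y\to y'\to d$ with $y,y'\in S$ and $\lambda^+(y'd)\ge s$. Then $\lambda^-(yd)\ge s$ by (1), and $y\to d$ because $d\notin S$. Apply this backwards along a nontrivial directed walk from $u$ to $v$. ∎

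For distinct parts $M,M'$, write $M\prec M'$ if there are $u\in M$, $v\in M'$ and $d\notin S$ with
$$d\to v,\qquad\lambda^-(dv)\le t,\qquad\lambda^-(du)<t.\tag{4}$$
In this case $(d,v,u)$ is forbidden, so $O$ directs all arcs between these parts from $M$ to $M'$.

**Lemma 5.**

(a) If $\prec$ is acyclic, then reorienting the cross edges of $S$ along any linear extension of $\prec$ gives a QTTO.

(b) If $\prec$ has a cycle, then some strong component of $\mathrm{Imp}$ contains the arcs of a directed cycle.

*Proof.* (a) A forbidden directed path in the new orientation must use a cross edge $uv$. Write the path as $x\to v\to u$ or $u\to v\to x$.

If $x\in S$, then in both cases $\lambda^-(ux)<t$. So $x$ and $u$ lie in one part, and their arcs to $v$ have the same direction. This is a contradiction.

Hence $x\notin S$, and the direction of $xv$ has not changed. If the path is $x\to v\to u$, then (4) holds with $d=x$, so we oriented $u\to v$, a contradiction. If the path is $u\to v\to x$, then $\lambda^+(vx)\ge t$ and $\lambda^-(ux)<\lambda^+(vx)$, contrary to Lemma 4(b).

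(b) Take a shortest cycle $M_1\prec\dots\prec M_r\prec M_1$, with indices modulo $r$. Since $\prec$ agrees with $O$, we have $r\ge3$. Let $u_{i-1}\in M_{i-1}$, $v_i\in M_i$ and $d_i$ witness $M_{i-1}\prec M_i$.

From $d_i\to v_i\to v_{i+1}$ and (1) we get $\lambda^-(d_iv_{i+1})\ge t$. Also $d_i\to v_{i+1}$, because $d_i\notin S$. Equality would give $M_{i-1}\prec M_{i+1}$ and hence a shorter cycle. So $\lambda^-(d_iv_{i+1})>t$.

Therefore the triples $(v_i,v_{i+1},d_i)$, $(v_i,d_i,v_{i+1})$ and $(d_i,v_i,u_{i-1})$ are forbidden, and
$$(v_i,v_{i+1})\Rightarrow(d_i,v_{i+1})\Rightarrow(d_i,v_i)\Rightarrow(u_{i-1},v_i).$$
Moreover, $(x,v_i)\Rightarrow(x',v_i)$ for every non-top pair $xx'$ in $M_{i-1}$. As $M_{i-1}$ is linked, the chain continues to $(v_{i-1},v_i)$. This holds for every $i$, so all the arcs $(v_i,v_{i+1})$ lie in one strong component of $\mathrm{Imp}$. ∎

We call the operation in Lemma 5(a) *repairing* $S$. It replaces $S$ by the strong components of its parts and leaves the other strong components unchanged.

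**Proof of Theorem 1.** Let $K$ be a strong component of $\mathrm{Imp}$. A TTO contains either all arcs of $K$ or all their reverses. Since a TTO is acyclic, the condition is necessary.

Conversely, assume the condition. Its case $r=2$ is the satisfiability criterion for 2-SAT [2], so a QTTO exists. By Lemma 5, any strong component with more than one vertex can be repaired. Each repair increases the number of strong components, so we eventually reach an acyclic QTTO. ∎

Both of our algorithms follow this proof. They find any QTTO and repair it until it is acyclic. They answer "no" if there is no QTTO or if some relation $\prec$ has a cycle.

## 3. The deterministic algorithm

We prove Theorem 2. In time $O(n+m\log m)$, sort the adjacency lists by label and build a linear-space dictionary of the edges with constant query time [13].

### Finding a QTTO

We search $\mathrm{Imp}$ without constructing it, much as one searches a complemented graph [9]. The successors of a node $(a,b)$ are among the following *candidates*:

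- the arcs $(c,b)$ with $\lambda^+(bc)\ge\lambda^-(ab)$;
- the arcs $(a,d)$ with $\lambda^-(ad)\le\lambda^+(ab)$.

Each group is a prefix of a sorted adjacency array. A candidate other than $(a,b)$ that is not a successor forms a triangle with $ab$.

Run depth-first search, scanning only unvisited candidates. To skip visited entries, maintain the maximal runs of visited positions in each array, relabelling the smaller run whenever two runs merge. This takes constant time per query and $O(m\log m)$ time in total.

Each scanned candidate is either visited immediately or charged to a triangle. Each triangle is charged $O(1)$ times. So the search takes time $O(n+m\log m+T)$ and linear space.

The map $(a,b)\mapsto(b,a)$ is an isomorphism from $\mathrm{Imp}$ to its converse. The standard two-search algorithm therefore gives the strong components of $\mathrm{Imp}$, in topological order, within the same bounds. From these, the method of [2] finds a QTTO $O_0$, or shows that none exists, in linear time.

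### Repairing it

Let $T_S$ be the number of triangles containing a cross edge of $S$. An edge is a cross edge in at most one repair, so $\sum_S T_S\le3T$. It suffices to process $S$ in time $O(T_S)$. The value $t$ is computed when the component $S$ is created.

We may use $O_0$ in place of the current orientation. Edges inside $S$ have not been changed. If an edge $dv$ with $v\in S$ was changed earlier, then $d$ and $S$ were in different parts of an earlier component. In that case $\lambda^-(du)\ge t$ for all $u\in S$, so $d$ cannot occur in (4).

For each $v\in S$, list the arcs $x\to v$ of $O_0$ with $\lambda^-(xv)\le t$. They form a prefix of a sorted list. There is a cross arc $v\to w$, and by (1) each listed arc gives a triangle $xvw$. So $O(T_S)$ arcs are listed, and they include all arcs inside $S$.

The parts are the components of the complement of the graph of top edges. They and their strong components can be found in time linear in the number of arcs inside $S$.

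To compute $\prec$, keep for each part $M'$ a list that initially contains $S\setminus M'$. The total length of these lists is at most twice the number of cross edges. For each listed arc $d\to v$ with $v\in M'$ and $d\notin S$, scan the list of $M'$. For each $u$ in it:

- if $\lambda^-(du)<t$, record that the part of $u$ precedes $M'$, and delete $u$ from the list;
- otherwise, charge the step to the triangle $dvu$, which contains the cross edge $vu$.

This computes $\prec$ in time $O(T_S)$ and linear space. A topological sort finds either a linear extension or a cycle. ∎

## 4. The subcubic algorithm

We prove Theorem 3. The temporal graph is now simple, and labels are replaced by their ranks. Assume $n$ is large, and put
$$h=\lfloor n^{0.24}\rfloor,\qquad k=\lfloor n/(2h)\rfloor.$$
We write $\tilde O$ to hide polylogarithmic factors. We use three known results.

- Two $n\times n$ matrices can be multiplied in time $O(n^{2.376})$ [8].
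- An $n\times n^{0.29}$ matrix and an $n^{0.29}\times n$ matrix can be multiplied in time $n^{2+o(1)}$ [7]. All our matrices have $O(\log n)$-bit integer entries.
- The strong components of a digraph can be maintained under arc deletions in total expected time $\tilde O(n+m)$, with constant-time queries asking whether two vertices are in the same component [4].

The main task is to find a QTTO. We use 2-SAT propagation, but examine only a subcubic number of implications. Lemma 7 shows that the omitted implications do no harm.

### 4.1 Classes, fans and landmarks

Let $(a,b,c)$ be forbidden. If $\lambda(ab)=\lambda(bc)$, its two implications are reversible, and we call them *level*. Otherwise we call $(a,b)\Rightarrow(c,b)$ *rising* and $(b,c)\Rightarrow(b,a)$ *falling*.

Write $\sim$ for the equivalence relation generated by the level implications, and call its classes simply *classes*. Thus $\sim$ is generated by
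$$(x,z)\sim(y,z)\quad\text{and}\quad(z,x)\sim(z,y)\qquad\text{whenever }\lambda(xz)=\lambda(yz)>\lambda(xy).\tag{5}$$
All arcs of a class have the same label. The reverse of a class is a class, and every QTTO is a union of classes.

Every QTTO also satisfies
$$x\to y\ \text{ and }\ x\to z\quad\Longrightarrow\quad\lambda(yz)\le\max\{\lambda(xy),\lambda(xz)\}.\tag{6}$$
Otherwise we would have both $(x,y)\Rightarrow(z,y)$ and $(x,z)\Rightarrow(y,z)$.

The set $F(b,a)=\{x:(x,a)\sim(b,a)\}$ is a *fan at $a$*. The fans at $a$ partition its neighbourhood. The arc $(b,a)$ is *narrow* if $|F(b,a)|\le k$. Define
$$\begin{aligned}
L(b,c)&=\{a:\ 0<\lambda(ab)<\lambda(bc),\ \lambda(ac)<\lambda(bc)\},\\
L_t(b,c)&=\{a\in L(b,c):\ \lambda(ab)=t\},\\
Y_t(a,a_0,c)&=\{y\in L_t(a_0,c):\ (a,y)\sim(a_0,y)\}.
\end{aligned}$$
The falling implications are exactly $(b,c)\Rightarrow(b,a)$ for $a\in L(b,c)$. The rising ones are their contrapositives $(a,b)\Rightarrow(c,b)$.

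Sample a set $Z$ of $\Theta(h\log n)$ random vertices, called *landmarks*. Consider the following polynomially many sets, none of which depends on $Z$:

- the fans;
- the sets $\{a\in L(b,c):\lambda(ab)>t,\ (b,a)\text{ narrow}\}$;
- the symmetric differences $L_t(b,c)\,\triangle\,L_{t'}(b',c')$;
- the sets $L_t(b,c)\setminus Y_{t'}(a,a_0,c')$.

With a large enough sampling constant, a union bound shows that the following holds with probability $1-o(1)$. We assume it from now on.

> **(H)** Each of these sets that contains no landmark has at most $k$ elements.

For an arc $(b,c)$, choose a landmark $z_0\in L(b,c)$ with $(b,z_0)$ narrow and $\lambda(bz_0)$ as large as possible. Put $\tau=\tau(b,c)=\lambda(bz_0)$, or $\tau=0$ if there is no such landmark. Put
$$L^*(b,c)=L_\tau(b,c),\qquad Q(b,c)=L^*(b,c)\cap Z.$$
We call $Q(b,c)$ the *signature* of the arc. For each signature $Q$ that occurs, choose one arc with that signature and let $C(Q)$ be its set $L^*$. Then $C(Q)\cap Z=Q$.

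The *watch set* $W(b,c)\subseteq L(b,c)$ is the union of
$$\begin{aligned}
W_1&=\{a\in L(b,c):\lambda(ab)>\tau,\ (b,a)\text{ narrow}\},\\
W_2&=L(b,c)\cap F(b,z_0)\qquad(\text{empty if }\tau=0),\\
W_3&=L^*(b,c)\setminus C(Q(b,c)).
\end{aligned}$$
By (H) and the narrowness of $(b,z_0)$, each of these has at most $k$ elements.

### 4.2 Propagation

We maintain a partial orientation $P$ that is a union of classes. Initially $P$ is empty. *Adding* an arc means inserting its whole class. We *fail* if $P$ then contains two opposite arcs.

Every arc is added either as a *decision* or by a single implication from an arc of $P$. So each class first *enters* $P$ by a decision, a rising implication or a falling implication.

A *trial* adds one arc as a decision and then applies the following rules exhaustively. It *succeeds* if it does not fail.

- **R1.** Apply every implication whose three vertices include a landmark.
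- **R2.** Apply every falling implication.
- **R3.** If $(a,b)\in P$ and $F(b,a)$ contains a landmark, apply every rising implication from $(a,b)$.
- **R4.** If $(a,b)\in P$ and $a\in W(b,c)$, add $(c,b)$.
- **R5.** When a class of label $t$ enters by a falling implication $(a_0,c')\Rightarrow(a_0,b_0)$, do the following for each arc $(a,b)$ of the class. Compute $Q=Y_t(a,a_0,c')\cap Z$. If $Q$ is a signature and $a\in C(Q)$, examine every $c$ with $Q(b,c)=Q$, and add $(c,b)$ if $a\in L(b,c)$.

The outer loop is that of Even, Itai and Shamir [10]. Choose an unoriented edge **of largest label**, run a trial for each of its two directions, and keep a successful one. If both fail, answer "no".

**Lemma 6 (soundness).** If some QTTO contains $P$ and the decision arc, the trial succeeds. If $P$ orients every edge after a successful trial, it is a QTTO.

*Proof.* Every rule follows implications of $\mathrm{Imp}$, which gives the first statement. For a forbidden triple $(a,b,c)$, the implication $(b,c)\Rightarrow(b,a)$ is level or falling. After a successful trial $P$ is closed under both kinds, which gives the second statement. ∎

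The next lemma is the key step. Step 2 of its proof is modelled on Golumbic's Triangle Lemma [12].

**Lemma 7.** Let $P$ be the partial orientation after a successful trial, and let $O$ be any QTTO. Orienting the remaining edges as in $O$ extends $P$ to a QTTO.

*Proof.* Suppose the extension has a forbidden path $a\to b\to c$. Since $P$ is closed under level and falling implications, $(b,c)\notin P$. So $P$ leaves $bc$ unoriented and $(b,c)\in O$. Then $(b,a)\in O$, and hence $(a,b)\in P$.

Put $t=\lambda(ab)$. As $P$ is a union of classes, $t<\lambda(bc)$, and so $a\in L(b,c)$. We derive a contradiction from $(c,b)\notin P$. Let $\tau,z_0,Q,W_1,W_2,W_3$ refer to the arc $(b,c)$.

**Step 1: the signature.** By R3,
$$F(b,a)\text{ contains no landmark.}\tag{7}$$
So $(b,a)$ is narrow by (H). By R4, $a\notin W(b,c)$. Therefore $\tau\ge t$, the landmark $z_0$ exists, and
$$a\notin F(b,z_0).\tag{8}$$

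Let $z\in L(b,c)$ be a landmark with $\lambda(bz)\ge t$. Then $(b,z)\in O$. Also $(z,b)\notin P$, since otherwise R1 would add $(c,b)$. In particular $z\ne a$.

By (6), $\lambda(az)\le\lambda(bz)$. If the inequality were strict, R1 would apply $(a,b)\Rightarrow(z,b)$. Hence $\lambda(az)=\lambda(bz)$.

Apply this to $z_0$. If $\tau>t$, then (5) would contradict (8). So $\tau=t$. We conclude that $z_0\in Q=L_t(b,c)\cap Z$ and that
$$\lambda(az)=\lambda(bz)=t,\quad(b,z)\in O,\quad(z,b)\notin P\qquad\text{for all }z\in Q.\tag{9}$$
Since $a\in L_t(b,c)$ and $a\notin W_3$, we also have $a\in C(Q)$.

**Step 2: the class of $(b,a)$.** Call this class $K$. It lies in $O$, and its reverse lies in $P$. We claim that
$$(x,z)\sim(b,z)\quad\text{and}\quad(y,z)\sim(a,z)\qquad\text{for all }(x,y)\in K,\ z\in Q.\tag{10}$$

Fix $z\in Q$. The claim holds for $(x,y)=(b,a)$. Suppose it holds for some $(x,y)\in K$. By (9), $\lambda(xz)=\lambda(yz)=t$, $(x,z)\in O$ and $(z,x)\notin P$. We check the two kinds of step in (5).

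*A step to $(x,y')$, where $\lambda(yy')<t$.* Here $y'\ne z$, and (6) gives $\lambda(y'z)\le t$. If $\lambda(y'z)<t$, then $(x,z)\sim(x,y')\in K$, so $(z,x)\in P$, which is false. Hence $\lambda(y'z)=t$ and $(y',z)\sim(y,z)$.

*A step to $(x',y)$, where $\lambda(xx')<t$.* Here $x'\ne z$.

- If $\lambda(x'z)<t$, then $(b,a)\sim(x',y)\sim(z,y)\sim(z,a)$, contrary to (7).
- If $\lambda(x'z)>t$, then R1 applies $(y,x')\Rightarrow(z,x')\Rightarrow(z,x)$, contrary to $(z,x)\notin P$.

Hence $\lambda(x'z)=t$ and $(x',z)\sim(x,z)$. This proves (10).

**Step 3: how the reverse of $K$ entered $P$.** Let it have entered through the arc $(a_0,b_0)$. By (9) and (10), every $z\in Q$ satisfies
$$\lambda(a_0z)=\lambda(b_0z)=t,\qquad(b_0,z)\in O,\qquad(z,b_0)\notin P.\tag{11}$$

It did not enter by a decision, because the edge $bc$ has a larger label and is still unoriented.

Suppose it entered by a rising implication $(d,b_0)\Rightarrow(a_0,b_0)$. Then $\lambda(db_0)<t$ and $\lambda(da_0)<t$, so $d\ne z_0$. Since $(b_0,a_0)\in O$, we have $(b_0,d)\in O$, and (6) gives $\lambda(dz_0)\le t$.

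If $\lambda(dz_0)<t$, then R1 applies $(d,b_0)\Rightarrow(z_0,b_0)$, contrary to (11). If $\lambda(dz_0)=t$, then
$$(b,z_0)\sim(b_0,z_0)\sim(d,z_0)\sim(a_0,z_0)\sim(a,z_0),$$
contrary to (8).

So the class entered by a falling implication $(a_0,c')\Rightarrow(a_0,b_0)$. Put $Y=Y_t(a,a_0,c')$.

**Step 4: $Y\cap Z=Q$.** Let $z\in Q$. If $\lambda(zc')\ge\lambda(a_0c')$, then R1 applies
$$(a_0,c')\Rightarrow(z,c')\Rightarrow(z,b_0),$$
contrary to (11). So $z\in L_t(a_0,c')$, and (10) gives $z\in Y$.

Conversely, let $y\in Y\cap Z$. Then $(a,y)\in P$ by R2, and $\lambda(ay)=t$. By (5) and (7), $y\ne b$ and $\lambda(by)\ge t$. If $\lambda(by)>t$, then R1 applies both $(a,b)\Rightarrow(y,b)$ and $(a,y)\Rightarrow(b,y)$, and the trial fails. So $\lambda(by)=t$.

If $\lambda(yc)\ge\lambda(bc)$, then R1 applies $(a,y)\Rightarrow(c,y)\Rightarrow(c,b)$, which is impossible. Hence $y\in L_t(b,c)\cap Z=Q$.

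We now have $Y\cap Z=Q(b,c)$, $a\in C(Q)$ and $a\in L(b,c)$. So R5 added $(c,b)$, a contradiction. ∎

By Lemmas 6 and 7, if a QTTO exists, then every round has a successful trial and the final $P$ is a QTTO.

### 4.3 Preprocessing

The next lemma uses bucketing, as in Matoušek's dominance algorithm [15]. Square brackets denote indicators.

**Lemma 8.** Let $V$ be partitioned into $O(n/h)$ blocks of size at most $h$. Given $n\times n$ matrices $w,u,v,x,y$ of $O(\log n)$-bit integers, the sums
$$\sum_{a\in J}w(a,b)\,[u(a,b)<x(b,c)]\,[v(a,c)<y(b,c)]$$
can be computed for all $b,c\in V$ and all blocks $J$ in time $n^{2.92+o(1)}$.

*Proof.* Let $g=\lceil h^{1/3}\rceil$ and fix $J$. For each $b$, sort $J$ by $u(\cdot,b)$ and cut it into $g$ runs of length $O(h/g)$. Do the same for each $c$, using $v(\cdot,c)$.

Fix $i,j\le g$. One $n\times h\times n$ product gives, for all $b,c$, the sum of $w(a,b)$ over those $a$ that lie in the first $i$ runs of $b$ and in the first $j$ runs of $c$. Each required sum is one such entry, or zero, plus $O(h/g)$ further terms. The total time is
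$$(n/h)(g^2+h/g)\,n^{2+o(1)}=n^{3+o(1)}h^{-1/3}=n^{2.92+o(1)}.\qquad∎$$

By subtraction, the inequalities may be replaced by interval conditions.

**Classes and fans.** For a vertex $b$, join two of its neighbours $a,c$ if $\lambda(ab)=\lambda(cb)>\lambda(ac)$. Call the resulting components the *cells at $b$*. We find all cells by Borůvka merging; see [17] for a similar use of matrix products.

Start with singleton groups at each $b$. In each round, number the groups at $b$ so that groups of equal label are consecutive. For a given $c$, the groups of label $\lambda(bc)$ other than the group of $c$ form two intervals. Lemma 8 counts, in each block, their vertices $a$ with $\lambda(ac)<\lambda(bc)$. If some count is positive, scan that block to find such an $a$. Merge along all the pairs found.

Each round at least halves the number of groups in every unfinished cell, so $O(\log n)$ rounds suffice. By (5), the cells determine the classes and fans in time $O(n^2)$.

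**Watch sets.** The values $z_0,\tau,Q$, the representatives defining $C(Q)$, and the sets $W_2$ are computed directly in time $\tilde O(n^2(h+k))$. Membership in $W_1$, $W_3$ or $C(Q)$ can then be tested in constant time.

To list $W_1$ and $W_3$, identify $V$ with $\{1,\dots,n\}$ and partition it at random into $\lceil n/h\rceil$ blocks of size at most $h$. Using Lemma 8, compute for every arc $(b,c)$ the sum of the elements of $W_1$ in each block, and likewise for $L^*(b,c)$. This also gives the block sums of every $C(Q)$.

A given element of a set of size at most $k$ is the only element of that set in its block with probability at least $1-kh/n\ge1/2$. We use this twice.

- If $a\in W_1$ is the only element of $W_1$ in its block, the block sum equals $a$.
- The set $L^*(b,c)\,\triangle\,C(Q(b,c))$ has at most $k$ elements by (H). If $a\in W_3$ is its only element in a block, the difference of the two block sums equals $a$.

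Test each of these values for membership, and repeat $O(\log n)$ times. With probability $1-o(1)$ this lists all watch sets.

**Fan maxima.** At most $n|Z|$ fans contain a landmark. For each such fan $B$ and each vertex $c$, we compute a vertex $b^*(B,c)\in B$ maximizing $\lambda(\cdot,c)$.

For each $c$, sort $V$ by $\lambda(\cdot,c)$ and cut it into $q=\lceil n^{0.312}\rceil$ runs of length $O(n/q)$. A matrix product of dimensions $n|Z|\times n\times nq$ tells which runs meet which fans. For each $B$ and $c$, scan the last run that meets $B$. The time is
$$O\big(|Z|(qn^{2.376}+n^3/q)\big)=\tilde O(n^{2.928}).$$

### 4.4 The cost of propagation

Run the two trials of a round with doubling step budgets, undoing all changes after each run that does not succeed. Keep the first trial that succeeds. A round then costs a constant times the cost of its kept trial. So it suffices to count the work in kept trials, during which each arc enters $P$ at most once.

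**R1 and R4** cost $O(n^2|Z|)$ and $O(n^2k)$ in total. For R4 we store the inverse lists of the watch sets.

**R3** is executed once for each fan $B$ at a vertex $a$ that contains a landmark, when the arcs from $a$ to $B$ enter $P$. Let $t$ be their label. Use the fan maxima to test whether a pair inside $B$ has label greater than $t$. If so, fail; this is justified by (6).

Otherwise, for each $c\ne a$, let $b^*=b^*(B,c)$. If $\lambda(b^*c)>\max\{t,\lambda(ac)\}$, apply $(a,b^*)\Rightarrow(c,b^*)$.

This suffices. Suppose $(a,b)\Rightarrow(c,b)$ is rising for some $b\in B\setminus\{b^*\}$. Then $(c,b^*)$ has been added. The triple $(b,c,b^*)$ is forbidden, so $(c,b)$ follows from $(c,b^*)$ by a level or falling implication. The total cost is $O(n^2|Z|)$.

**R5** spends $\tilde O(|Z|)$ time per arc to compute $Q$ and look up the list of vertices $c$. To bound the examinations, let $A_Q$ be the set of vertices $a\in C(Q)$ for which R5 ever computes the signature $Q$.

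Take $a\in A_Q$, and let $Y$ be the corresponding set, so that $Y\cap Z=Q$. By R2, $P$ contains all arcs from $a$ to $Y$. The set $C(Q)\setminus Y$ contains no landmark, so it has at most $k$ elements by (H). Thus each vertex of $A_Q$ has at least $|A_Q|-k$ out-neighbours in $A_Q$. Since $P$ has no opposite arcs,
$$|A_Q|(|A_Q|-k)\le|A_Q|^2/2,$$
and hence $|A_Q|\le2k$. Each arc $(b,c)$ is therefore examined at most $2k$ times, for a total of $O(n^2k)$.

**R2** uses cancellation of the edges inside a vertex set, as in graph sketching [1]. It is executed once for each fan $B$ at a vertex $c$, when the arcs from $B$ to $c$ enter $P$. Let $t$ be their label.

Consider an edge $ab$ with $b\in B$, $a\notin B$ and $\lambda(ab)<t$. By (5), $\lambda(ac)\ne t$.

- If $\lambda(ac)<t$, then $(b,c)\Rightarrow(b,a)$.
- If $\lambda(ac)>t$, then $(b,c)\Rightarrow(a,c)\Rightarrow(a,b)$.

Call the edge *defective* if $P$ does not yet contain the direction implied in this way. Every falling implication from an arc $(b,c)$ with $b\in B$ is of the first kind. So it suffices to list the defective edges and then apply the displayed implications.

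Fix once a partition of $V$ into $O(n/h)$ blocks of size at most $h$. Give each edge $ab$ an independent uniform weight $r_{ab}\in\{1,\dots,n^5\}$. Let $p(b,a)$ be $1$ if $(b,a)\in P$, let it be $-1$ if $(a,b)\in P$, and let it be $0$ otherwise. For an unordered pair of blocks $I,J$, possibly equal, put
$$\Phi_{I,J}=\sum r_{ab}\big(p(b,a)-\operatorname{sgn}(t-\lambda(ac))\big).$$
The sum is over ordered pairs $(b,a)$ such that $b\in B$, $0<\lambda(ab)<t$, and the edge $ab$ has one end in $I$ and the other in $J$.

An edge inside $B$ contributes two terms, which cancel. An edge leaving $B$ has a nonzero coefficient exactly when it is defective. So the test $\Phi_{I,J}\ne0$ decides whether there is a defective edge between $I$ and $J$, with error probability at most $n^{-5}$.

We evaluate these sums as follows. For all $b,c,J$, precompute by Lemma 8 the sum of the terms $r_{ab}\operatorname{sgn}(\lambda(bc)-\lambda(ac))$ over $a\in J$ with $0<\lambda(ab)<\lambda(bc)$. For all $b,J$, maintain the prefix sums of $r_{ab}p(b,a)$ over the neighbours $a\in J$, sorted by $\lambda(ab)$. This takes $O(h)$ time per newly oriented edge.

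Only block pairs with a block meeting $B$ need testing, and all their sums are obtained in time $\tilde O(|B|n/h)$. The sizes of all fans add up to $2m$, so the total is $\tilde O(n^3/h)$.

Scan each block pair with $\Phi_{I,J}\ne0$, in time $O(h^2)$. In a successful trial, each scan finds an unoriented edge, which is then oriented. So the scans cost $O(n^2h^2)$ in total.

The execution with error-free tests does not depend on the weights, and it makes $O(n^3)$ tests. By a union bound, the actual execution coincides with it with probability $1-o(1)$.

Altogether, propagation takes time $\tilde O(n^2k+n^3/h+n^2h^2)=\tilde O(n^{2.76})$.

### 4.5 Repairing in expected time $\tilde O(n^2)$

The parts arising in all repairs are distinct and form a laminar family, so there are $O(n)$ of them. We spend $\tilde O(n)$ amortized time on each.

**Strong components.** After a repair, its cross arcs lie on no directed cycle. We can therefore maintain the strong components by deleting cross arcs from the initial QTTO, using [4]. Each new component is listed with $O(n)$ queries.

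**Parts.** Let $v\in S$. By Lemma 4(a), $t$ is the largest label of an arc entering $v$ from $S$. Consider any $w\in S$ with $w\to v$ and $\lambda(wv)=t$, and let $D$ be the cell at $w$ that contains $v$.

All arcs between $w$ and $D$ leave $w$. By Lemma 4(b), any $d\in D\setminus S$ has $\lambda(du)\ge t$ for all $u\in S$. But $D$ is connected by pairs of label less than $t$. Hence $D\subseteq S$, and $D$ lies inside the part of $v$.

If $w$ is in another part, then $D$ equals the part of $v$, and such a $w$ exists. So the part of $v$ is the largest of these precomputed cells. It is found in time $O(n)$.

**The relation $\prec$.** For every vertex $d$ and every current part or component, keep the vertices of that set in a search tree keyed by $\lambda(d,\cdot)$. When a set splits, its largest piece inherits the trees. Each vertex moves $O(\log n)$ times, so the total cost is $\tilde O(n^2)$.

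For $d\notin S$, all arcs between $d$ and $S$ have the same direction. If they enter $S$, use the trees to find:

- the set $\mathcal X_d$ of parts containing some $u$ with $\lambda(du)<t$;
- the set $\mathcal Y_d$ of parts containing some $v$ with $0<\lambda(dv)\le t$.

The relation $\prec$ is the union of the sets $\mathcal X_d\times\mathcal Y_d$, with the diagonal removed. Since $\prec$ has no 2-cycle, $|\mathcal X_d\cap\mathcal Y_d|\le1$.

Replace each product by arcs from $\mathcal X_d$ to a hub and from the hub to $\mathcal Y_d$, omitting loops. The hub is the common part if there is one, and a new node otherwise. This preserves acyclicity and reachability among the parts, and uses $O(n)$ arcs per part. A topological sort then gives a linear extension or a cycle.

**Proof of Theorem 3.** If a TTO exists, Sections 4.1–4.5 find one in time $O(n^{2.929})$ with probability $1-o(1)$. Abort any run that exceeds this bound.

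We also verify the output. Test it for acyclicity, and use Lemma 8 to count, for each arc $b\to c$, the vertices $a$ with $a\to b$, $\lambda(ab)\le\lambda(bc)$ and $\lambda(ac)<\lambda(bc)$. An acyclic output is a TTO exactly when all these counts are zero.

Make $O(\log n)$ independent runs, and answer "no" if none yields a verified TTO. ∎

## 5. A lower bound

**Proposition 9.** Triangle detection in an $n$-vertex graph reduces in time $O(n^2)$ to deciding whether a simple temporal graph with $4n$ vertices and labels in $\{1,2\}$ has a TTO.

*Proof.* Let $H$ be a graph on $\{1,\dots,n\}$. Create vertices $a_i,a_i',b_i,c_i$ for each $i$, and the following edges:

- $a_ia_i'$, with label 2;
- for each ordered pair $(i,j)$ with $ij\in E(H)$, the edges $a_ib_j$ and $a_i'b_j$ with label 1, and $b_ic_j$ with label 2;
- for all $i,j$, the edges $a_ic_j$ and $a_i'c_j$, with label 1 if $ij\in E(H)$ and label 2 otherwise.

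Suppose $H$ is triangle-free. Orient the edges along an order that lists the $a_i$, then the $a_i'$, then the $b_i$, then the $c_i$. A path $a_i\to a_i'\to x$ is not forbidden, because $\lambda(a_ix)=\lambda(a_i'x)$. For a path $a_i\to b_j\to c_l$ we have $il\notin E(H)$, so $\lambda(a_ic_l)=2$ and the path is not forbidden. The same holds with $a_i'$ in place of $a_i$. There are no other directed two-edge paths, so this is a TTO.

Now suppose $ijl$ is a triangle of $H$ and a TTO exists. By symmetry, assume $a_i\to a_i'$. The triples $(b_j,a_i,a_i')$ and $(c_l,a_i,a_i')$ are forbidden, so $a_i\to b_j$ and $a_i\to c_l$. Both arcs have label 1, while $\lambda(b_jc_l)=2$. This contradicts (6). ∎

A combinatorial $O(n+m^{3/2-\varepsilon})$-time algorithm for our problem would thus give a truly subcubic combinatorial algorithm for triangle detection. By [18], it would also give one for Boolean matrix multiplication.
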